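# Rank Restrictions and the Topology of Contact Loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landsberg's rank restriction concerns one family of tangent hyperplanes of a smooth variety $X^n\subset\mathbb P^{n+a}$: those tangent to a degenerate secant variety. We prove a rank restriction for every family $M$ of tangent hyperplanes of every smooth variety. Suppose the general member of $M$ is tangent to $X$ in codimension $r$. Then either $2r\ge n-a+1+\dim M$, or $r$ is even and the locus of tangency, however singular, satisfies a Barth–Larsen theorem in a range measured by the failure of the inequality. Landman's parity theorem is a special case. We apply this to degenerate secant varieties of any codimension, with no assumption on entry loci.

## §1. Introduction, conventions

Let $X^n\subset\mathbb P^{n+a}=\mathbb PV$ be a smooth complex projective variety. A hyperplane $H$ tangent to $X$ at $x$ determines a quadric in the second fundamental form $II_x$, namely the Hessian of the equation of $H$. The *contact locus* $\Gamma_H\subset X$ is the scheme on which this equation and its differential vanish. Its Zariski tangent space at $x$ is the kernel of the quadric. So at smooth points of $\Gamma_H$, the rank of the quadric is the codimension of $\Gamma_H$ in $X$.

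Write $\sigma(X)$ for the secant variety and $\delta=2n+1-\dim\sigma(X)$ for the secant defect. Our starting point is:

**Landsberg's rank restriction 1.1** ([L], 7.1). *Let $X$ be smooth and not contained in a hyperplane. Suppose $\delta>0$ and $\sigma(X)$ is a hypersurface. Let $r$ be the maximum rank of a quadric in $II_x$ annihilating a general tangent vector at a general point. Then $r\ge n-a+2=\delta$.*

The proof applies Zak's theorem on tangencies [Z] to the tangent hyperplanes of $\sigma(X)$, and uses only the dimension of their contact loci. We will treat arbitrary families, and control the topology of the contact loci as well. In doing so we connect (1.1) with two classical results.

**Landman's parity theorem 1.2** ([E], 2.4). *If the dual variety $X^*$ of a smooth variety is not a hypersurface, then the contact locus of a general tangent hyperplane has even codimension.*

**Barth–Larsen theorem 1.3** ([B], [La]). *If $X^n\subset\mathbb P^N$ is smooth, then $H^j(\mathbb P^N,\mathbb Z)\to H^j(X,\mathbb Z)$ is an isomorphism for $j\le 2n-N$.*

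The closest refinements of (1.1) assume that the entry loci are unions of quadrics. In that case Russo [R] proved that $2^{\lfloor(\delta-1)/2\rfloor}$ divides $n-\delta$, and he showed that this fails in general. Nash reproved the divisibility using K-theory [N1] and, under a related hypothesis, using Clifford modules [N2].

In §2 and §3 we study the addition map on the cone over $X$ and its behavior at infinity. In §4 we prove the main result. Here $h$ denotes the hyperplane class.

**Theorem 4.1 (Rank restrictions for arbitrary families).** *Let $X^n\subset\mathbb P^{n+a}$ be smooth, let $M\subset X^*$ be any subvariety, and let $H\in M$ be general. Let $\Gamma_0$ be an irreducible component of $\Gamma_H$, of dimension $\gamma=n-r$. Put*
$$e=n-a+2+\dim M-2r .$$
*Then either $2r\ge n-a+1+\dim M$, or else $e\ge2$ and the following hold.*

1. *$r$ is even.*
2. *Every other component of $\Gamma_H$ has dimension less than $\gamma-(e-2)/2$.*
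3. *For $0\le j\le e-2$, the group $H_{2\gamma-j}(\Gamma_H,\mathbb Z)$ is zero if $j$ is odd, and is freely generated by $h^{j/2}\cap[\Gamma_0]$ if $j$ is even.*

Nothing is assumed about $a$, about $\sigma(X)$, or about the singularities of $\Gamma_H$. The contact loci need not cover $X$. For $M=X^*$, part 1 is (1.2). For $M=\sigma(X)^*$ we will find that $e=\delta$, and in §5 we obtain:

**Theorem 5.1.** *Let $X^n\subset\mathbb P^{n+a}$ be smooth and not contained in a hyperplane, with $\sigma(X)\ne\mathbb P^{n+a}$ and $\delta\ge2$. Define $r$ as in (1.1), and let $H$ be a general tangent hyperplane of $\sigma(X)$.*

1. *$\Gamma_H$ has codimension exactly $r$, and conclusions 1–3 of (4.1) hold with $e=\delta$.*
2. *Outside a closed subset of dimension less than $n-r-(\delta-2)/2$, the scheme $\Gamma_H$ is smooth and the quadric of $H$ has rank exactly $r$.*
3. *$r$ is positive, even, and divisible by $2^{\lfloor(\delta-1)/2\rfloor}$.*

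In particular, the inequality of (1.1) is strict unless $\delta\in\{1,2,4,8\}$. The examples of §6 show that the inequality in (4.1) is sharp, and that the range in part 3 could be enlarged by at most one.

We do not settle the question of Lazarsfeld and Van de Ven ([LV]; see [N2], §3) of whether $\delta\le8$ whenever $\sigma(X)\neq\mathbb P^{n+a}$.

Working on the product of two cones to obtain Barth-type theorems goes back to Deligne and Fulton–Lazarsfeld [FL]. Here it is combined with the Fourier transform of [Br], [KS] and with the involution exchanging the two factors.

**Notation.** Varieties are reduced and irreducible. We write $\hat X\subset V$ for the cone over $X$, and $\hat T_x\subset V$ for its tangent space along $x\in X$. An equation of $H$ is denoted $\xi\in V^*$, so that as a set $\Gamma_H=\{x:\xi(\hat T_x)=0\}$. We write $S_H$ for the circle bundle of $\mathcal O(1)$ over $\Gamma_H$. Unless indicated otherwise, cohomology has coefficients in a field $\Bbbk$.

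## §2. Cohomology of half-spaces

Put $W=\hat X\times\hat X$, and define
$$s:W\to V,\quad s(x,y)=x+y,\qquad \iota(x,y)=(y,x).$$
Given $\xi$, put
$$P=P_\xi=\{p\in V:\operatorname{Re}\xi(p)\le0\},\qquad F^i=H^i_c(\hat X\cap P).$$

Say that a bounded constructible complex $K$ has *level $\le d$* if $\dim\operatorname{supp}\mathcal H^iK\le d-i$ for all $i$, that is, if $K\in{}^pD^{\le d}$. We use two standard theorems.

* **Artin vanishing** ([BBD], 4.1.1). If $f$ is an affine morphism and $K$ has level $\le d$, then so does $Rf_*K$.
* **Fourier–Sato transform** ([Br]; [KS], §3.7 and 10.3.18). Let $K$ be a $\mathbb C^*$-equivariant constructible complex on $V$ of level $\le d$. There is a conic constructible complex on $V^*$, of level $\le d+\dim V$, whose stalk cohomology at $\xi$ is $H_c^*(P_\xi,K)$.

**Lemma 2.1.** *Let $M\subset\mathbb PV^*$ be a variety of codimension $k$, and let $[\xi]\in M$ be general. Then $H^i_c(P,Rs_*\Bbbk)=0$ for $i>2n+2+k$.*

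*Proof.* The constant sheaf on $W$ has level $\le2n+2$. The map $s$ is affine and $\mathbb C^*$-equivariant. So the transform of $Rs_*\Bbbk$ has level $\le 2n+2+\dim V$. Its $i$-th cohomology sheaf is therefore supported in codimension at least $i-2n-2$. ∎

The next lemma is a form of the Thom–Sebastiani formula.

**Lemma 2.2.** *There is an isomorphism $H^*_c(s^{-1}P)\simeq F\otimes F$ under which $\iota$ acts by*
$$\alpha\otimes\beta\mapsto(-1)^{\deg\alpha\,\deg\beta}\,\beta\otimes\alpha .$$

*Proof.* Let $f=\operatorname{Re}\xi|_{\hat X}$. The complement in $s^{-1}P$ of the closed invariant subset $(\hat X\cap P)^2$ is the disjoint union of $\{0<f(x)\le-f(y)\}$ and its image under $\iota$. The map
$$(x,y)\mapsto\bigl(x,\ y/|f(y)|,\ |f(y)|/f(x)\bigr)$$
identifies the first of these sets with $\{f>0\}\times\{f=-1\}\times[1,\infty)$. This space has no compactly supported cohomology. Hence restriction to $(\hat X\cap P)^2$ is an isomorphism, and the Künneth formula applies. ∎

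## §3. The addition map at infinity

Embed $W$ in $V\times\mathbb P(V\oplus\mathbb C)$ by $(x,y)\mapsto(x+y,[x-y:1])$. Let $\overline W$ be the closure, and write its points as $(p,[u:t])$. The first projection is a proper extension $\bar s$ of $s$, and $\iota$ extends as $t\mapsto-t$. Let $\partial=\overline W\cap\{t=0\}$. Near $\partial$, this is a version of the deformation to the normal cone of the diagonal.

**Lemma 3.1.** *The boundary $\partial$ is the vector bundle $\{(p,x):x\in X,\ p\in\hat T_x\}$ over $X$. The variety $\overline W$ is smooth along $\partial$, and $t$ vanishes there to first order.*

*Proof.* For $t\neq0$, the conditions defining $W$ are $u\pm tp\in\hat X$. Hence a boundary point has $u=u_0\in\hat X\setminus0$. Choose $V=V'\oplus V''$ so that near $u_0$ the cone $\hat X$ is the graph of a holomorphic map $g$. For $(u,t)$ near $(u_0,0)$ and $p$ bounded, the conditions become
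$$u''=\frac{g(u'+tp')+g(u'-tp')}{2},\qquad p''=\frac{g(u'+tp')-g(u'-tp')}{2t}.\tag{3.2}$$
The right-hand sides are holomorphic at $t=0$, where the equations reduce to $u''=g(u')$ and $p''=dg_{u'}(p')$. Thus $(u',p',t)$ are local coordinates on the $\mathbb C^*$-bundle of triples $(p,u,t)$ over $\overline W$. All the assertions follow. ∎

**Proposition 3.3.** *For every $\xi$ there is an exact sequence*
$$\cdots\to H^{i-2n-3}(S_H)\xrightarrow{\ \phi\ }(F\otimes F)^i\to H^i_c(P,Rs_*\Bbbk)\to H^{i-2n-2}(S_H)\to\cdots$$
*and $\iota$ acts trivially on the image of $\phi$.*

*Proof.* Let $\widetilde W$ be the real oriented blow-up of $\overline W$ along $\partial$, and let $\tilde s:\widetilde W\to V$ be the induced proper map. By (3.1), $S=\widetilde W\setminus W$ is the pullback to $\partial$ of the circle bundle of $\mathcal O_X(1)$.

Near $S$, the space $\widetilde W$ is a manifold with boundary $S$. Therefore $Rs_*\Bbbk=R\tilde s_*\Bbbk$, and proper base change gives
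$$H^*_c(P,Rs_*\Bbbk)=H^*_c(\tilde s^{-1}P).$$

Take the long exact sequence for the closed subset $S_P=S\cap\tilde s^{-1}P$ of $\tilde s^{-1}P$. Its open complement is $s^{-1}P$, whose cohomology is given by (2.2).

The space $S_P$ maps to the circle bundle of $\mathcal O_X(1)$, with fibers $\hat T_x\cap P$. If $x\notin\Gamma_H$, the fiber is a closed half-space, which has no compactly supported cohomology. Over $S_H$ the fibers form a complex vector bundle of rank $n+1$. Hence
$$H^i_c(S_P)=H^{i-2n-2}(S_H),$$
and we obtain the stated sequence.

The sequence is $\iota$-equivariant. On $S_P$, the involution rotates each circle by $\pi$, so it is properly homotopic to the identity. It therefore acts trivially on $H_c^*(S_P)$, and hence on the image of $\phi$. ∎

## §4. Rank restrictions for arbitrary families

*Proof of (4.1).* The inequality $2r\ge n-a+1+\dim M$ says that $e\le1$. So assume $e\ge2$. Suppose first that $\gamma=\dim\Gamma_H$.

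Over a dense Zariski open subset of $M$, the punctured cones over $\Gamma_H$ form a topologically locally trivial family ([V], 5.1). So the homotopy type of $S_H$ is constant there. In computing its cohomology we may therefore choose the general point $H$ separately for each field $\Bbbk$.

The codimension of $M$ is $k=2\gamma+2-e$. Put $d=n+\gamma+2$, so that $2n+2+k=2d-e$. By (2.1) and (3.3), for every integer $j$ the map
$$\phi:H^{2\gamma+1-j}(S_H)\longrightarrow(F\otimes F)^{2d-j}\tag{4.2}$$
is surjective if $j\le e-1$, and bijective if $j\le e-2$.

The top nonzero cohomology group of $S_H$ is $H^{2\gamma+1}(S_H)\simeq H^{2\gamma}(\Gamma_H)$. Since $e\geq2$, the top degree of $F\otimes F$ is $2d$. So the top degree of $F$ is $d$.

Choose $0\ne\alpha\in F^d$, and let $\beta\in F^{d-j}$ with $0\le j\le e-1$. Then $\alpha\otimes\beta$ lies in the image of $\phi$, so it is fixed by $\iota$:
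$$\alpha\otimes\beta=(-1)^{d(d-j)}\,\beta\otimes\alpha.\tag{4.3}$$
If $j>0$, the two sides have different bidegrees, so $\beta=0$. If $j=0$, then $\beta$ is proportional to $\alpha$. Thus, for every field,
$$\dim F^d=1,\qquad F^{d-j}=0\quad(0<j\le e-1).\tag{4.4}$$

Taking $\Bbbk=\mathbb Q$ and $\beta=\alpha$ in (4.3) shows that $d=2n+2-r$ is even. This proves part 1.

Substituting (4.4) into (4.2) gives
$$\dim H^{2\gamma+1}(S_H)=1,\qquad H^{2\gamma+1-j}(S_H)=0\quad(0<j\le e-2).$$
By the first equality, $\Gamma_0$ is the only component of dimension $\gamma$. The second holds for all fields, and the integral homology of $S_H$ is finitely generated. Hence $H_{2\gamma+1-j}(S_H,\mathbb Z)=0$ for $0<j\le e-2$.

In this range, the Gysin sequence
$$H_{2\gamma+2-j}(\Gamma_H,\mathbb Z)\xrightarrow{\ h\cap\ }H_{2\gamma-j}(\Gamma_H,\mathbb Z)\to H_{2\gamma+1-j}(S_H,\mathbb Z)$$
shows that cap product with $h$ is surjective. Start from $H_{2\gamma+1}=0$ and $H_{2\gamma}=\mathbb Z[\Gamma_0]$, and use induction on $j$. The odd groups vanish, and the even ones are generated by $h^{j/2}\cap[\Gamma_0]$. These classes have positive degree, so they are not torsion. This proves part 3.

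Suppose $\Gamma_1\ne\Gamma_0$ were a component of dimension $\gamma-i$ with $2i\le e-2$. By part 3, $[\Gamma_1]$ would be represented by a cycle supported on $\Gamma_0$. This is impossible, because $[\Gamma_1]$ is nonzero in local homology at a general point of $\Gamma_1$. This proves part 2.

Finally, suppose $\dim\Gamma_H=\gamma+i$ with $i>0$. Apply what has been proved to a component of maximal dimension, for which $e$ is replaced by $e+2i$. Part 2 gives $\dim\Gamma_0<\gamma-(e-2)/2$, a contradiction. ∎

Now suppose that the components $\Gamma_0$ sweep out $X$. Let $\Delta$ be the family of hyperplanes in $M$ whose component $\Gamma_0$ passes through a fixed general point $x$. It is a family of quadrics in $II_x$, and $\dim M=r+\dim\Delta$. Zak's theorem on tangencies gives $r\ge n-a+1$ when $X$ is not contained in a hyperplane. Theorem 4.1 gives:

**Corollary 4.5.** *In this situation, if $r$ is odd, or if $\Gamma_H$ has a second component of codimension at most $r$, then*
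$$r\ge n-a+1+\dim\Delta.$$

**Remark 4.6.** The proof of (4.4) also applies to $\xi=0$, with $k=\dim V$, $\gamma=n$ and $e=n-a+1$. By Poincaré duality it then says that $H^j(\hat X\setminus0)=0$ for $0<j\le n-a$. Via the Gysin sequence, this is (1.3).

## §5. Degenerate secant varieties

Assume the hypotheses of (5.1). Let $\hat\sigma$ be the cone over $\sigma(X)$, let $M=\sigma(X)^*$, and let $k=\operatorname{codim}M$. Fix a general point $(p,\xi)$ of the conormal bundle of $\hat\sigma_{sm}$.

The critical scheme of $\xi|_{\hat\sigma_{sm}}$ is a general fiber of the map from this conormal bundle to the cone over $M$. So it is smooth of dimension $k$. Let $Q$ be the quotient of $T_p\hat\sigma$ by the kernel of the Hessian of $\xi|_{\hat\sigma}$. The Hessian induces a nondegenerate form $q$ on $Q$, and
$$\dim Q=2n+2-\delta-k.\tag{5.2}$$

The singular points of $\overline W$ lie over $\hat X$. By generic smoothness, $\bar s:\overline W\to\hat\sigma$ is a submersion along $\Sigma=\bar s^{-1}(p)$, which is smooth and projective of pure dimension $\delta$.

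Since $\Sigma\cap W$ is affine, the set
$$E=\Sigma\cap\partial\simeq\{x\in X:p\in\hat T_x\}$$
is nonempty. Thus $\bar s|_\partial$ is also dominant, and is a submersion along $E$. In particular $E$ is smooth of dimension $\delta-1$, and is cut out transversally on $\Sigma$ by $t$. For $x\in E$, let $\mathcal A_x$ be the image of $\hat T_x$ in $Q$.

**Lemma 5.3.** *We have $\dim Q=2r$, and the scheme $\Gamma_H$ is smooth of codimension $r$ at every point of $E$. The spaces $\mathcal A_x$ form a vector bundle on $E$, with an exact sequence*
$$0\to\mathcal A\to Q\otimes\mathcal O_E\to\mathcal A(1)\to0.\tag{5.4}$$

*Proof.* First let $(x,y)\in\Sigma\setminus E$. Since $s$ is a submersion there, the function $\xi(x)+\xi(y)$ has smooth critical scheme, and its Hessian is the pullback of $q$. This Hessian is block diagonal. So the images of $\hat T_x$ and $\hat T_y$ in $Q$ are orthogonal. They span $Q$, and are therefore complementary.

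The dimensions $r_x,r_y$ of these images are the ranks of the two blocks. The critical scheme is a product, so $\Gamma_H$ is smooth of codimension $r_x$ at $[x]$. Both ranks are lower semicontinuous and their sum is $\dim Q$. Hence both are locally constant on $\Sigma\setminus E$.

Now fix a point $x_0\in E$. The involution $\iota$ fixes $E$ pointwise and acts by $-1$ on its normal bundle in $\Sigma$. Choose an invariant curve germ $(p,[u(t):t])$ in $\Sigma$ through this point, with $u(-t)=u(t)$. Put $w(t)=u(t)+tp\in\hat X$. For $t\neq0$, the corresponding point of $W$ is
$$\bigl(w(t)/2t,\ -w(-t)/2t\bigr).$$

In the coordinates of (3.2), let $\psi(t):V'\to Q$ be the map induced by $\mathrm{id}+dg_{w(t)'}$, which parametrizes $\hat T_{w(t)}$. For $t\ne0$, the maps $\psi(t)$ and $\psi(-t)$ have complementary orthogonal images. The punctured disc is connected, so they have the same rank $\rho$, and $\dim Q=2\rho$.

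Work over $\mathcal O=\mathbb C\{t\}$. Let $A,B\subset Q_{\mathcal O}=Q\otimes\mathcal O$ be the saturations of the images of $\psi(t)$ and $\psi(-t)$. They are exchanged by $t\mapsto-t$, so they agree at $t=0$. Hence the projection $B\to Q_{\mathcal O}/A$ equals $t\theta$ for a holomorphic map $\theta$.

By (3.2), the partial derivatives of $\bar s$ with respect to $p'$ and $u'$ induce the maps
$$\frac{\psi(t)+\psi(-t)}2,\qquad\frac{\psi(t)-\psi(-t)}{2t}.$$
Their images span $Q$ at $t=0$, because $\bar s|_\partial$ is a submersion. Modulo $A$, the first vanishes at $t=0$ and the second is $-\frac12\theta\circ\psi(-t)$. So $\theta\circ\psi(-t)$ is surjective.

Both $B$ and $Q_{\mathcal O}/A$ are free of rank $\rho$. It follows that $\theta$ is an isomorphism and that $\psi(-t)$ maps onto $B$. In particular $\mathcal A_{x_0}=\operatorname{im}\psi(0)$ has dimension $\rho$, so $\mathcal A$ is a subbundle.

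At $t=0$, the second displayed map taken modulo $\mathcal A$ is induced by $II(p,\cdot)$, the second fundamental form of $\hat X$ at $u(0)$. We have just seen that it induces an isomorphism $\mathcal A_{x_0}\to Q/\mathcal A_{x_0}$. It is homogeneous of degree $-1$ in $u(0)$. This gives $(Q\otimes\mathcal O_E)/\mathcal A\simeq\mathcal A(1)$, which is (5.4).

By the same homogeneity, the Hessian of $\xi|_{\hat X}$ at $w(t)$ is
$$\tfrac1{2t}\,q\bigl(\psi(t)\,\cdot\,,\psi(t)\,\cdot\,\bigr).$$
Since $B=A^\perp$, the form $q|_A$ corresponds to the projection $A\to Q_{\mathcal O}/B\simeq A^*$. By symmetry, this projection is $t$ times an isomorphism. So the Hessian still has rank $\rho$ at $t=0$.

The point $x_0$ is a limit of points where $\Gamma_H$ has codimension $\rho$, and the Zariski tangent space at $x_0$ also has codimension $\rho$. Hence $\Gamma_H$ is smooth of codimension $\rho$ at $x_0$.

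It remains to see that $\rho=r$. We may take $(p,x_0)$ general in $\partial$. Then $p$ represents a general tangent vector $v$ at a general point, and $T_p\hat\sigma/\hat T_{x_0}$ is the image of $II(v,\cdot)$. So $\xi$ gives a general quadric annihilating $v$, and its rank is $r$. ∎

*Proof of (5.1).* By (5.3), $\Gamma_H$ has a component $\Gamma_0$ of dimension $\gamma=n-r$. By (5.2), $e=2\gamma+2-k=\delta$. Part 1 now follows from (4.1).

For part 2, let $\Gamma^\circ$ be the open set where the scheme $\Gamma_H$ is smooth of dimension $\gamma$. By (5.3) it contains $E$. Suppose its complement had a component $Z$ of dimension $\gamma-i$, with $2i\le\delta-2$. By part 1,
$$[Z]=c\,h^i\cap[\Gamma_0],$$
and comparing degrees shows that $c>0$. Restrict this equation to the Borel–Moore homology of $\Gamma^\circ$ and apply Poincaré duality. We get $h^i=0$ in $H^{2i}(\Gamma^\circ,\mathbb Q)$. This is impossible, since $E\subset\Gamma^\circ$ is projective of dimension $\delta-1\ge i$.

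For part 3, $r$ is positive because $X\not\subset H$, and it is even by part 1. For the higher power of $2$ we apply to (5.4) the K-theoretic argument that Nash [N1] used on quadrics.

Extend $\xi$ to a regular section of the conormal bundle of $\hat\sigma$ near $p$. Then $\mathcal A$ extends to an algebraic vector bundle on a Zariski neighborhood of $E$ in $\partial$, and hence to a coherent sheaf on $\partial$. Since $\partial$ is a vector bundle over the smooth variety $X$, homotopy invariance of the Grothendieck group gives a class $\alpha\in K(X)$ with $\alpha|_E=[\mathcal A]$.

Put $l=\lfloor(\delta-1)/2\rfloor$ and $z=\exp(h)-1$. The variety $X$ projects isomorphically into $\mathbb P^{2n+1-\delta}$, so (1.3) gives $H^{2i}(X,\mathbb Z)=\mathbb Zh^i$ for $i\le l$.

In the skeleton filtration of topological K-theory, the $2i$-th graded piece is a subquotient of $H^{2i}(X,\mathbb Z)$ [AH]. For $i\le l$ it is therefore generated by $([\mathcal O(1)]-1)^i$. Subtracting multiples of these classes in turn, we obtain
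$$\operatorname{ch}\alpha\equiv\sum_{i=0}^lc_iz^i\pmod{H^{>2l}(X,\mathbb Q)},\qquad c_i\in\mathbb Z .$$

On $E$, the sequence (5.4) gives $(2+z)\operatorname{ch}\mathcal A=2r$, that is,
$$\operatorname{ch}\mathcal A=r\sum_i(-z/2)^i.$$
Since $l\le\dim E$, the classes $1,z,\dots,z^l$ are independent modulo $H^{>2l}(E,\mathbb Q)$. Hence $r/2^l=\pm c_l$ is an integer. ∎

## §6. Examples

**Example 6.1 (The inequality is sharp).** Let $n$ be odd and let $M=X^*$ be a hypersurface. Then $r=n$ is odd, and $2r=n-a+1+\dim M$. Equality also holds for the Veronese surface with $M=\sigma(X)^*$, where $r=1$ and $\dim M=2$. So the threshold $e\ge2$ in (4.1) and the hypothesis $\delta\ge2$ in (5.1) are both necessary.

**Example 6.2 (The homological range).** For the Severi varieties of dimension $n=4,8,16$, take $M=\sigma(X)^*$. Then $e=\delta=n/2$, and $\Gamma_H$ is a smooth quadric of dimension $e$. Its middle homology has rank two. So part 3 of (4.1) fails for $j=e$. We do not know whether it always holds for $j=e-1$.

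**Example 6.3 (Parity cannot be improved for arbitrary families).** For the Segre variety $\mathbb P^1\times\mathbb P^{n-1}$ and $M=X^*$, one has $r=2$ and $e=n-1$. So no higher power of $2$ need divide $r$ in (4.1), however large $e$ is.

**Example 6.4 (Contact loci that are not quadrics).** For $G(2,7)\subset\mathbb P^{20}$ one has $\delta=r=4$ and $\Gamma_H=G(2,5)$. For the intersection of the $16$-dimensional Severi variety with a general hypersurface of degree at least two, one has $n=15$, $\delta=6$ and $r=8$. Here $n-\delta$ is odd, as in Russo's examples [R], while $r$ obeys (5.1).
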